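\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Couplings and spectral gaps]{Couplings and exact spectral gaps for the intersection of a simplex and a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee showed that finitely many coordinates of a uniform point of $\{x\ge 0:\sum x_i=n,\ \sum x_i^2=nb\}$ are asymptotically independent, and that one coordinate localizes when $b>2$. We extend both statements to functions of all $n$ coordinates. The point lies at bounded expected Euclidean distance from an i.i.d.\ vector, to which one spike is added if $b>2$. We also find the spectral gap up to a factor $1+o(1)$ for every fixed $b$. It is that of the product measure for $b\le 2$, and it closes exactly at $b=2+3n^{-1/3}$.
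\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge3$ be an integer, let $1<b<n$, and put
\[
K:=\textstyle\{x\in[0,\infty)^n:\ \sum_1^n x_i=n,\ \sum_1^n x_i^2=nb\}.
\]
This set lies on a sphere of dimension $n-2$. Let $\mu$ be its normalized surface measure and let $X\sim\mu$. For $1<b\le2$ there is a unique law $G_b$ on $[0,\infty)$ with mean $1$, second moment $b$ and density proportional to $\exp(-rx^2-sx)$. One has $r>0$ for $b<2$, and $G_2=Exp(1)$. For $b>2$ set $G_b:=Exp(1)$. Let $Z=(Z_1,\dots,Z_n)$ have i.i.d.\ coordinates with law $G_b$.

Chatterjee \cite{ch} proved that $(X_1,\dots,X_k)$ converges in law to $(Z_1,\dots,Z_k)$ for fixed $k$, with all moments if $b\le2$. He also proved that the largest coordinate is $O(\sqrt{\log n})$ for $b<2$, is $O(\log n)$ for $b=2$, and is asymptotic to $\sqrt{(b-2)n}$ for $b>2$.

We compare $X$ and $Z$ through arbitrary functions of all the coordinates. One comparison is by Euclidean distance. The other is by the best constant in the Poincar\'e inequality, that is, the spectral gap
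\[
\lambda_n(b):=\inf_f\frac{\ee|\nabla f(X)|^2}{\var f(X)}.
\]
Here $f$ is Lipschitz and $\nabla$ is the gradient along the sphere. Let $\lambda(b)$ be the spectral gap of $G_b$, which is also that of $Z$. In particular $\lambda(2)=1/4$. We begin with the delocalized phase.

\begin{thm}\label{thm1}
Let $1<b\le2$. There is a constant $C$, depending only on $b$, for which the following hold.
\begin{enumerate}
\item[$(a)$] $X$ and $Z$ can be coupled so that $\ee|X-Z|\le C$.
\item[$(b)$] For every $1$-Lipschitz $f:\rr^n\to\rr$ and $t>0$,
\[
\pp(|f(X)-\ee f(Z)|>t)\le\begin{cases}Ce^{-t^2/C}&\text{if }b<2,\\ Ce^{-t/C}&\text{if }b=2.\end{cases}
\]
\item[$(c)$] $\lambda_n(b)/\lambda(b)\to1$ as $n\to\infty$, uniformly in $b\in(1,2]$.
\end{enumerate}
\end{thm}

The order in $(a)$ is optimal, since $|X-Z|\ge n^{-1/2}|\sum(Z_i-1)|$. Parts $(a)$ and $(b)$ contain the first theorem of \cite{ch}. Indeed, a symmetrized coupling has $\ee|X_1-Z_1|\le Cn^{-1/2}$, the choice $f=x_1$ controls all moments, and $f=\max x_i$ locates the maximum to within $O(1)$.

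For the localized phase, let $K_i$ be the part of $K$ where $x_i$ is the largest coordinate, and let $e_1,\dots,e_n$ be the standard basis.

\begin{thm}\label{thm2}
Let $b>2$ and $q:=\sqrt{b-2}$. There is a constant $C$, depending only on $b$, for which the following hold.
\begin{enumerate}
\item[$(a)$] There is a coupling with $\ee|X-Z-q\sqrt n\,e_I|\le C$, where $I$ is uniform on $\{1,\dots,n\}$ and independent of $Z$.
\item[$(b)$] For every $1$-Lipschitz $f$, every $i$ and every $t>0$,
\[
\pp\bigl(|f(X)-\ee f(Z+q\sqrt n\,e_i)|>t\mid X\in K_i\bigr)\le Ce^{-t/C}.
\]
\item[$(c)$] As $n\to\infty$,
\[
\lambda_n(b)\sim\frac{n^{3/4}}{(\sqrt2\,\pi q)^{1/2}}\exp\Bigl(-(\sqrt2-1)q\sqrt n-\frac{q^2}2-2+\frac1{2q^2}\Bigr).
\]
\end{enumerate}
\end{thm}

In particular, the two largest coordinates are $q\sqrt n+O(1)$ and $\log n+O(1)$ in probability.

The limit of $\lambda_n(b)$ thus jumps from $1/4$ to $0$ at $b=2$. The last theorem resolves the jump.

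\begin{thm}\label{thm3}
Let $1<b_n<n$ and $\zeta_n:=n^{1/3}(b_n-2)$.
\begin{enumerate}
\item[$(a)$] If $b_n\to2$ and $\zeta_n\to\zeta\in[-\infty,3]$, then
\[
\lambda_n(b_n)\to\tfrac14\bigl(1-(\zeta_+/3)^{3/2}\bigr)^2 .
\]
\item[$(b)$] $\liminf\lambda_n(b_n)>0$ if and only if $\limsup\zeta_n<3$.
\item[$(c)$] If $b_n$ is bounded and $\zeta_n\to\infty$, then $\log\lambda_n(b_n)\sim-(\sqrt2-1)\sqrt{(b_n-2)n}$.
\end{enumerate}
\end{thm}

We do not determine how fast the gap tends to zero when $\zeta_n$ has a finite limit $\zeta\ge3$, or when $b_n\to\infty$.

The comparison of conditioned measures with product measures is classical; see Diaconis and Freedman \cite{df}. Nam \cite{nam} extended the limit theorems and the localization of \cite{ch} to thin shells around several constraints, using large deviations. Koskinen and Lukkarinen \cite{kl} used couplings to compare ensembles in other mean-field models.

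The scale $n^{-1/3}$, and a spinodal point at which localized states first appear, were predicted in the physics literature by Gradenigo, Iubini, Livi and Majumdar \cite{gilm}. Their formula for that point gives our value $3$ if the variance $20$ of $Z_1^2$ is replaced by $4$, the variance left after linear regression on $Z_1$.

Arezzo et al.\ \cite{abpsv} proposed that the localization is a transition in the spectral gap. The closest work to our spectral results is a recent preprint of Arezzo and Scardicchio \cite{as}, which proves rigorous bounds for this gap. The removal of exceptional values of $b$ by approximation, and the gluing of Poincar\'e inequalities on $n$ pieces, are also used there. We have seen only part of that preprint, and claim no priority for the order of magnitude of $\lambda_n(b)$ when $b<2$, or of its logarithm when $b>2$. What we offer as new is the dimension-free comparison, the exact asymptotics and the exact threshold.

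The spectral proofs start from Reilly's formula \cite{re,km}. We borrow the use of gradient components that vanish on coordinate hyperplanes from Klartag \cite{kla}. The modification of curvature by an auxiliary field is in the spirit of \cite{abj}, and the saddle computation follows the capacity method of \cite{begk}. The main obstacle is that all $n$ faces of $K$ are concave, and together they cancel the whole curvature of the sphere at $b=2$. Proposition \ref{field} accounts for this cancellation exactly.

\section{Preliminaries}
Throughout, $n$ is large, and $C$ denotes constants that depend neither on $n$ nor on the point $x$. Statements about sequences $b_n$ apply equally to subsequences. We write
\[
\av g:=\frac1n\sum_ig(x_i),\qquad M:=\max_ix_i,\qquad R^2:=n(b-1).
\]
The sphere containing $K$ has center ${\bf1}=(1,\dots,1)$ and radius $R$, and $1\le M\le\sqrt{nb}$ on $K$.

We use two standard facts \cite{le}. A spectral gap $\lambda$ implies that $1$-Lipschitz functions deviate from their means by $t$ with probability at most $Ce^{-\sqrt\lambda\,t/C}$, with $C$ universal. If $r>0$, then $\lambda(b)\ge2r$, and for functions of $Z$ this probability is at most $2e^{-rt^2}$.

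Call $b$ \emph{regular} if $n/b$ is not an integer. For fixed $n$, the measure $\mu$ and its restriction to $K_1$ are weakly continuous in $b$. Poincar\'e inequalities need only be tested on smooth functions, so they pass to limits in $b$. When proving them along a sequence $b_n$, we may therefore move each $b_n$ by an arbitrarily small amount and assume it is regular.

Let $S(x):=(\sum x_i,\sum x_i^2)$ and $v_0:=(n,nb)$. Let $p_n(v;A)$ be the density at $v\in\rr^2$ of $\pp(Z\in A,\,S(Z)\in\cdot\,)$, in the version given by the coarea formula, and let $p_n(v):=p_n(v;\rr^n)$. The function $p_n$ is continuous. For open $A$, $p_n(\cdot\,;A)$ is lower semicontinuous, so upper bounds valid almost everywhere are valid everywhere. Within the orthant, the density of $Z$ and the Jacobian of $S$ are constant on level sets of $S$. Hence
\begin{equation}\label{cond}
\pp(X\in A)=p_n(v_0;A)/p_n(v_0).
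\end{equation}

If $Y_1,Y_2,Y_3$ are i.i.d.\ with density at most $C_0$, then $S(Y_1,Y_2,Y_3)$ has density at most $CC_0^3$; see \cite[Section 5]{ch}. So the uniform local limit theorem \cite[Theorem 19.1]{br} applies to $S$ for every bounded density with four moments. In particular,
\begin{equation}\label{llt}
\sup_{y\in\rr^2}\bigl|n\,p_n(\ee S(Z)+\sqrt n\,y)-\varphi(y)\bigr|\to0,
\end{equation}
where $\varphi$ is the centered Gaussian density with the covariance of $(Z_1,Z_1^2)$. For $Exp(1)$,
\[
\varphi(y_1,y_2)=(4\pi)^{-1}\exp\bigl(-y_1^2/2-(y_2-4y_1)^2/8\bigr).
\]

\begin{lmm}\label{tilt}
The following bounds hold uniformly in $v$.
\begin{enumerate}
\item[$(a)$] For bounded continuous $h$ and $\eta>0$, $p_n(v;|\av h-\ee h(Z_1)|>\eta)\le Ce^{-n/C}$.
\item[$(b)$] If $Z_1\sim Exp(1)$, $L\ge1$ and $0\le\theta\le3/(4L)$, then, with $C$ universal,
\[
p_n(v;M\le L)\le Cn^{-1}\exp\bigl(-\theta(v_2-2n)+C\theta^2n\bigr).
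\]
\end{enumerate}
\end{lmm}
\begin{proof}
Suppose $Y_1,\dots,Y_n$ are i.i.d.\ with a density that is at most $C_0$ everywhere and at least $c_0$ on $[0,1]$. Then $S(Y)$ has density at most $C(c_0,C_0)/n$. To see this, write the law of each of $Y_4,\dots,Y_n$ as a mixture in which the uniform law on $[0,1]$ has weight $c_0$. If at least $c_0n/2$ of them are uniform, use the local limit theorem for the uniform law. On the exponentially unlikely complement, use the bounded density of $S(Y_1,Y_2,Y_3)$.

For $(a)$, apply this to $G_b$ tilted by $e^{\pm\theta h}$, with $\theta$ small and fixed. For $(b)$, tilt by $e^{\theta x^2}1_{\{x\le L\}}$. The normalizing constant is at most $1+2\theta+\theta^2\ee(Z_1^4e^{3Z_1/4})$.
\end{proof}

\section{From thin sets to product measures}
The transfer inequalities of \cite{ch} lose a power of $n$. The next one, combined with \eqref{cond}, does not.

\begin{prop}\label{transfer}
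For every $v\in\rr^2$ and Borel set $A\subseteq\rr^n$,
\[
p_n(v;A)\le Cn^{-1}\,\pp(\dist(Z,A)\le1)^{1/2}+Ce^{-n/C}.
\]
\end{prop}
\begin{proof}
By enlarging $A$, it suffices to treat open $A$, with distance $1/2$ in place of $1$. Choose $h=(h_1,h_2)$ with $h_i\in C_c^\infty(0,\infty)$ so that the matrix with rows $\ee h(Z_1)$ and $\ee(2Z_1h(Z_1))$ is the identity. By Lemma \ref{tilt}$(a)$ we may assume that on $A$ the matrix with rows $\av h$ and $\av{2xh}$ is within $1/4$ of the identity in operator norm.

Let $\mathcal D\subset\rr^2$ be the disc of radius $\eta n^{-1/2}$ about $0$. For $t\in\mathcal D$ define a diffeomorphism of the orthant by $\Psi_t(y)_i:=y_i+t\cdot h(y_i)$. Fix $\eta<1$ so small that $|\Psi_t(y)-y|\le1/2$. For any Borel set $A'$, changing variables gives $\pp(Z\in A')=\ee(J_t(Z);\Psi_t(Z)\in A')$, where
\[
\log J_t(y)=t\cdot\sum_ik(y_i)+O(n|t|^2),\qquad k(y):=h'(y)-(2ry+s)h(y).
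\]
The function $k$ is bounded and $\ee k(Z_1)=0$. So $J:=\sup_tJ_t(Z)$ satisfies $\ee J^2\le C$, by Hoeffding's inequality.

Suppose $\Psi_t(y)\in A$ for some $t\in\mathcal D$. Then the derivative of $t\mapsto S(\Psi_t(y))/n$ is within $1/2$ of the identity throughout $\mathcal D$. Thus $t\mapsto S(\Psi_t(y))$ is injective, with Jacobian at least $n^2/4$. For Borel $U\subseteq\rr^2$, integration over $t$ now gives
\[
|\mathcal D|\,\pp(Z\in A,\,S(Z)\in U)\le4n^{-2}|U|\,\ee\bigl(J;\dist(Z,A)\le1/2\bigr).
\]
Since $|\mathcal D|=\pi\eta^2/n$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{From spectral gaps to vector fields}\label{vf}
Let $b\le n/2$ be regular. We treat two settings together. In the first, $\Omega=K$ and $\Phi=0$. In the second, $\Omega=K_1$ and $\Phi$ is a smooth, increasing, concave function of $x_1$. Let $\nu:=e^\Phi\mu$ on $\Omega$, and let $\nu_\partial$ be the corresponding boundary measure. Let $F_j:=\Omega\cap\{x_j=0\}$. By regularity,
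\[
D:=\av{x(x-b)^2}=\av{x^3}-b^2>0\quad\text{on }K.
\]

\begin{lmm}
$\Omega$ is a connected domain with corners in the sphere.
\end{lmm}
\begin{proof}
At $x\in\Omega$, the normals $e_j$ and $e_1-e_j$ of the faces containing $x$ are linearly independent, and are orthogonal to $x$ and to $(x_i^2)_i$. If $\alpha{\bf1}+\gamma x$ lies in their span, then $\alpha+\gamma b=\alpha b+\gamma\av{x^3}=0$. Since $D>0$, this forces $\alpha=\gamma=0$. So the faces meet transversally.

Take a point of the convex set $\{x\ge0:\sum x_i=n,\ |x|^2\le nb,\ x_1=M\}$ and move it straight towards $ne_1$ until $|x|^2=nb$. The norm increases strictly along the way, so this is a continuous map onto $K_1$. Hence $K_1$ is connected. Finally, $K_1$ meets $K_j$ on the segment from ${\bf1}$ to $n(e_1+e_j)/2$.
\end{proof}

For $u\in H^1(\Omega)$ define
\[
Q(u):=\int\Bigl(|\nabla u|^2+\frac{n-4+(x_1-1)\Phi'}{R^2}u^2\Bigr)d\nu-\sum_j\int_{F_j}\frac{u^2}{R^2|\nabla x_j|}\,d\nu_\partial .
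\]
For Lipschitz functions with $\sum\chi_\alpha^2=1$, expanding the squares gives the IMS localization formula \cite{cfks},
\begin{equation}\label{ims}
Q(u)=\sum_\alpha Q(\chi_\alpha u)-\int u^2\sum_\alpha|\nabla\chi_\alpha|^2\,d\nu .
\end{equation}

\begin{prop}\label{bochner}
Let $\lambda$ be the spectral gap of $\nu$, let $f$ be a corresponding Neumann eigenfunction, and let $u_i:=\nabla f\cdot e_i$. Then $u_i\in H^1(\Omega)$, $u_i=0$ on $F_i$, $\sum x_iu_i=0$, and
\[
\lambda\sum_i\int u_i^2\,d\nu\ge\sum_iQ(u_i).
\]
\end{prop}
\begin{proof}
On a domain with corners, an $L^2$ one-form with zero normal component, whose differential and codifferential are in $L^2$, belongs to $H^1$ \cite[Corollary 4.2]{mtv}. So $\nabla f\in H^1$. The Neumann condition on $F_i$ says that $u_i=0$, and $\sum x_iu_i=0$ because $\nabla f$ is tangent to the sphere.

For a smooth field $U$ on $\Omega$ tangent to every face, two integrations by parts give Reilly's formula
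\[
\int(\dv_\nu U)^2d\nu=\int\bigl(\operatorname{tr}((\nabla U)^2)+(\mathrm{Ric}-\nabla^2\Phi)(U,U)\bigr)d\nu+\int\mathrm{II}(U,U)\,d\nu_\partial .
\]
Here $\dv_\nu$ is the weighted divergence on the sphere, and $\mathrm{II}$ is the second fundamental form of the boundary. In corner coordinates, tangency means that the $j$th component vanishes on the $j$th face. So smooth tangent fields are dense among tangent $H^1$ fields, and we may take $U=\nabla f$.

The left side is then $\lambda\int|U|^2d\nu$. On the sphere, in units of the metric, $\mathrm{Ric}=(n-3)/R^2$ and $\nabla^2x_j=(1-x_j)/R^2$. Hence $-\nabla^2\Phi\ge(x_1-1)\Phi'/R^2$, and $\mathrm{II}=-1/(R^2|\nabla x_j|)$ on $F_j$. The faces $\{x_1=x_j\}$ are totally geodesic. Finally, $\operatorname{tr}((\nabla U)^2)=\sum_i|\nabla u_i|^2-|U|^2/R^2$.
\end{proof}

Let $V$ be a smooth vector field on a neighborhood in $\rr^n$ of the support of $u$, with $\sum V_i=0$ and $\sum x_iV_i=1$ identically. Call $V$ \emph{admissible} for $u$ if the following hold on the support of $u$:
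\begin{itemize}
\item for each $j$, either $V_j=0$ on $F_j$ or $u=0$ on $F_j$;
\item if $\Omega=K_1$, then $V_1\ge V_j$ wherever $x_1=x_j$.
\end{itemize}
Below, $\dv$ is the Euclidean divergence and $\partial_V$ is the derivative along $V$.

\begin{prop}\label{field}
If $V$ is admissible for $u$, then
\[
Q(u)\ge\int\Pi(V)\,u^2\,d\nu,\qquad\text{where }\ \Pi(V):=\dv V-|V|^2+\Phi'V_1.
\]
\end{prop}
\begin{proof}
Let $N:=(x-\av x{\bf1})/|x-\av x{\bf1}|^2$ and $Y:=V-N$. The field $Y$ is tangent to all the level spheres of $S$, so its Euclidean and spherical divergences agree. On $K$,
\[
\dv Y=\dv V-\frac{n-3}{R^2},\qquad|Y|^2=|V|^2-\frac1{R^2},\qquad Y_j=V_j-\frac{x_j-1}{R^2}.
\]
With $\mathbf n$ the outer normal, the divergence theorem gives
\[
0\le\int|\nabla u+uY|^2d\nu=\int\bigl(|\nabla u|^2+(|Y|^2-\dv Y-\Phi'Y_1)u^2\bigr)d\nu+\int u^2\,Y\cdot\mathbf n\,d\nu_\partial .
\]
On $F_j$ we have $u^2\,Y\cdot\mathbf n=-u^2/(R^2|\nabla x_j|)$. On the other faces $u^2\,Y\cdot\mathbf n\le0$. Substitution gives the claim.
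\end{proof}

We now list the fields to be used. Fix a set $\mathcal J$ of indices, either $\{1,\dots,n\}$ or $\{2,\dots,n\}$. With sums over $\mathcal J$, put
\[
S_1:=\sum x_j,\quad\beta:=\frac{\sum x_j^2}{S_1},\quad W:=\sum x_j(x_j-\beta)^2,\quad H:=\frac{\sum x_j^2(x_j-\beta)^2}{W}\le M.
\]
Let $P_j:=x_j/S_1$ and $B_j:=x_j(x_j-\beta)/W$ for $j\in\mathcal J$, with any other component zero. Then $\sum P_j=1$, $x\cdot P=\beta$, $\sum B_j=0$ and $x\cdot B=1$. From $\partial_j\beta=(2x_j-\beta)/S_1$ and $\partial_jW=(x_j-\beta)(3x_j-\beta)$ one obtains
\begin{equation}\label{calc}
\begin{gathered}
\partial_B\beta=2/S_1,\qquad\partial_PW=3W/S_1,\qquad\partial_BW=3H-\beta,\\
\dv P=(|\mathcal J|-1)/S_1,\qquad\dv B=(2S_1-|\mathcal J|\beta-3H)/W,\\
|P|^2=\beta/S_1,\qquad P\cdot B=1/S_1,\qquad|B|^2=H/W.
\end{gathered}
\end{equation}
When $\mathcal J=\{1,\dots,n\}$, we have $S_1=n$, $\beta=b$ and $W=nD$ on $K$. When $\mathcal J=\{2,\dots,n\}$, the field
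\[
T:=e_1-P-(x_1-\beta)B
\]
is tangent to the level spheres of $S$ and to $F_2,\dots,F_n$, and
\begin{equation}\label{divT}
-\dv T=(n-4)/S_1+(x_1-\beta)\dv B .
\end{equation}
In this case, for $V=B-\theta(x_1)T$ and $k:=1+(x_1-\beta)\theta$,
\begin{equation}\label{pot}
\dv V-|V|^2=-\theta'-\theta^2+\frac{(n-4)\theta}{S_1}+k\dv B-\frac{k^2H}W-\frac{\theta^2\beta+2\theta k}{S_1}.
\end{equation}

\section{From arbitrary points to typical points}
In this section $b_n\to b\in(1,\infty)$ through regular values, and $0\le\Phi'\le\Lambda$ for a fixed $\Lambda$. We show that $Q$ is large away from the points whose empirical measure is close to $G_b$. Let $\mathcal G$ consist of the $g\in C_c^\infty[0,\infty)$ with $g(0)=0$, and put
\[
a:=(2-b_n)/D,\qquad\Delta_g:=\av{g'}-\av g-a\av{(x-b_n)g}.
\]
Call a sequence of points of $K$, indexed by $n$, \emph{typical} if $\liminf D>0$ and $\Delta_g\to0$ for every $g\in\mathcal G$.

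\begin{lmm}\label{typ}
Along a typical sequence, the empirical measure of the coordinates converges weakly to $G_b$. If $b<2$, then also $a\to2r$ and $M=o(n^{1/3})$. If $b=2$, then $M=o(\sqrt n)$.
\end{lmm}
\begin{proof}
Take subsequential limits $\pi$ of the empirical measure and $a_*$ of $a$. Then $\pi$ has mean $1$ and second moment at most $b$, and
\begin{equation}\label{stein}
\int g'\,d\pi=\int(1+a_*(x-b))\,g\,d\pi,\qquad g\in\mathcal G.
\end{equation}
So on $(0,\infty)$ it has a density proportional to $\exp(-x-a_*(x-b)^2/2)$. Taking $g'(0)\ne0$ rules out an atom at $0$. Integrability forces $a_*\ge0$, and \eqref{stein} extends to polynomials vanishing at $0$.

If $a_*=0$, then $\pi=Exp(1)$, and hence $b\ge2$. If $a_*>0$, then $b<2$ by the definition of $a$, and $g=x$ shows that $\pi$ has second moment $b$. In both cases $\pi=G_b$ and $1+a_*(x-b)=2rx+s$.

If $b<2$, the choice $g=x(x-b)$ gives $\int x(x-b)^2d\pi=(2-b)/a_*=\lim D$. So $x^3$ is uniformly integrable under the empirical measures, and $M^3/n\to0$. If $b=2$, the same holds for $x^2$.
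\end{proof}

\begin{prop}\label{loc}
There are Lipschitz functions $\chi_n:K\to[0,1]$ and numbers $\omega_n\to\infty$ such that every sequence chosen from the supports of the $\chi_n$ is typical, and for all $u\in H^1(\Omega)$,
\[
Q(u)\ge Q(\chi_nu)+\omega_n\int(1-\chi_n^2)u^2\,d\nu-\frac1{\omega_n}\int u^2\,d\nu .
\]
\end{prop}
\begin{proof}
Take $\mathcal J=\{1,\dots,n\}$. For $g\in\mathcal G$ let
\[
T_g:=(g(x_j))_j-\alpha P-\gamma B,\qquad\alpha:=\sum g(x_j),\quad\gamma:=\sum(x_j-\beta)g(x_j).
\]
This field is tangent to the level spheres and to all faces of $\Omega$. So $B$ plus any smooth multiple of $T_g$ is admissible. By \eqref{calc}, on $K$,
\begin{gather*}
\dv T_g=n\Delta_g+\alpha/n+3H\gamma/W-\av{xg'}-\partial_B\gamma,\\
\partial_B\gamma=\sum B_j\bigl((x_j-\beta)g'(x_j)+g(x_j)\bigr)-2\alpha/n.
\end{gather*}
Recall that $H\le C\sqrt n$. Wherever $\sum|g(x_j)|\le CW$, it follows that
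\begin{equation}\label{tg}
\dv T_g=n\Delta_g+O(\sqrt n),\quad|T_g|^2\le C\sqrt n\min(n,W),\quad|\partial_{T_g}W|\le C\sqrt n\,W.
\end{equation}
We also use the bound $\Pi(V)\ge\dv V-2|V|^2-\Lambda^2$.

First consider small $D$. Fix $g_0\in\mathcal G$ supported in $[0,1]$, with $0\le g_0\le x$ and $g_0'(0)=1$. Then
\[
D\ge(b_n-1)\av{(b_n-x)g_0}\ge(b_n-1)^2\av{g_0},
\]
so \eqref{tg} holds for $g_0$ everywhere. If $n\to\infty$ and $D\to0$, the empirical measure tends to $(1-1/b)\delta_0+\delta_b/b$. Therefore
\[
\liminf\Delta_{g_0}\ge1-\frac1b-\frac{(b-2)_+}{b-1}>0 .
\]
Thus there are fixed $c,\delta>0$ with $\Delta_{g_0}\ge c$ on $\{D\le2\delta\}$. On this set, for each constant $A>0$,
\[
\Pi(B+AT_{g_0}/W)\ge(Ac-b-o(1))/D-\Lambda^2.
\]
Next, on $\{D\ge\delta\}$, \eqref{tg} holds for each $g\in\mathcal G$. Where in addition $\pm\Delta_g\ge\eta>0$,
\[
\Pi(B\pm AT_g/n)\ge A\eta-b/\delta-\Lambda^2-o(1).
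\]
Both bounds can be made as large as we please by the choice of $A$.

Take a sequence $g_1,g_2,\dots$ dense in $\mathcal G$ for the norm $\sup(|g'|+(1+x)|g|)$, and fix an integer $L$. Apply \eqref{ims} first with a smooth partition in $D$ that changes between $\delta$ and $2\delta$. Then split the piece supported in $\{D\ge\delta\}$, successively for $l=1,\dots,L$, with a smooth partition in $|\Delta_{g_l}|$ that changes between $1/L$ and $2/L$.

The formula for $\partial_jW$ gives $|\nabla D|^2\le C(1+D)/\sqrt n$. Hence $\nabla\Delta_g\to0$ uniformly on $\{D\ge\delta\}$, and the gradients of all the cutoffs are $o(1)$. One piece, $\chi u$, is supported in $\{D\ge\delta,\ \max_{l\le L}|\Delta_{g_l}|\le2/L\}$. Each other piece has an admissible field with $\Pi\ge L$. For large $n$ this proves the inequality with $\omega_n=L$. Now let $L$ grow sufficiently slowly with $n$.
\end{proof}

\begin{cor}\label{marg}
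If $b_n\to b\in(1,\infty)$, then $X_1$ converges in law to $G_b$.
\end{cor}
\begin{proof}
By continuity in $b$ we may assume that $b_n$ is regular. Take $\Omega=K$ and $u=1$. Clearly $Q(1)\le C$, and the field $B$ gives $Q(\chi_n)\ge-C$. So $\int(1-\chi_n^2)\,d\mu\to0$. Now use Lemma \ref{typ} and exchangeability.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\begin{proof}[Proof of parts $(a)$ and $(b)$]
By \eqref{llt}, $p_n(v_0)\ge1/(Cn)$. So \eqref{cond} and Proposition \ref{transfer} give
\[
\pp(|f(X)-\ee f(Z)|>t)\le C\,\pp(|f(Z)-\ee f(Z)|\ge t-1)^{1/2}+Ce^{-n/C}.
\]
The left side vanishes for $t>2\sqrt{nb}$, so the last term can be absorbed. Part $(b)$ now follows from the concentration of $Z$. Integrating in $t$ gives $|\ee f(X)-\ee f(Z)|\le C$ for all $1$-Lipschitz $f$. By Kantorovich duality, this is $(a)$.
\end{proof}

For part $(c)$ we first treat the critical point, in a form that also serves for Theorem \ref{thm3}.

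\begin{lmm}\label{window}
Let $0\le\zeta<3$ and $\tau:=(\zeta/3)^{3/2}$. If $b_n\to2$ and $b_n\le2+\zeta n^{-1/3}$, then $\liminf\lambda_n(b_n)\ge(1-\tau)^2/4$.
\end{lmm}
\begin{proof}
Let $\theta:=(1-\tau)/2$. By Propositions \ref{bochner} and \ref{loc}, it suffices to prove $Q(u)\ge(\theta^2-o(1))\int u^2d\mu$ when $u$ vanishes on some $F_i$ and is supported in the support of $\chi_n$.

We first arrange that the distinguished coordinate is comparable to the largest. Let $L:=n^{3/10}$, $M':=\max(M,L)$, and
\[
\phi_0:=(L-M'/2)_+,\qquad\phi_j:=(x_j-M'/2)_+\quad(1\le j\le n).
\]
The vector $\phi$ has length at least $L/2$ and at most $Cn/L^2$ nonzero entries. So for the partition $\phi_j/|\phi|$, the squared gradients in \eqref{ims} sum to $O(n/L^4)=o(1)$. For $j\ge1$, the $j$th piece vanishes on $F_j$ and is supported in $\{M\le2x_j\}$. The remaining piece vanishes on $F_i$ and is supported in $\{M\le2L\}$. After relabeling, we may assume that $u=0$ on $F_1$, and that $M\le2\max(x_1,L)$ on the support of $u$.

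Use $V=B-\theta T$, with $\mathcal J=\{2,\dots,n\}$. By Lemma \ref{typ}, $M=o(\sqrt n)$, and so $\beta\to2$. Fix $\ep\in(0,1)$. Since $\int_0^\infty x(x-2)^2e^{-x}dx=2$, there is a constant $L_0$ such that the coordinates below $L_0$ contribute at least $(2-\ep)n$ to $W$. Hence
\[
t:=(2-\ep)n/W\le1,\qquad H\le L_0+(1-t)M.
\]
Also $W\dv B=n(2-b_n)+x_1^2+O(M)$, so $\dv B\to0$. Since $k=\theta x_1+O(1)$ and $M^2/W\to0$, formula \eqref{pot} gives
\[
\Pi(V)\ge\theta-\theta^2+\frac\theta W\bigl(x_1^3-\zeta n^{2/3}x_1-\theta x_1^2H\bigr)-o(1).
\]
As $\theta\le1/2$ and $L^3=o(n)$, we have $\theta x_1^2H\le(1-t)x_1^3+o(n)\le(1-t^2)x_1^3+o(n)$. With $y:=tx_1n^{-1/3}$, this yields
\[
\Pi(V)\ge\theta-\theta^2+\frac{\theta(y^3-\zeta y)}{2-\ep}-o(1)\ge\theta-\theta^2-\frac{2\theta\tau}{2-\ep}-o(1).
\]
Let $\ep\to0$, and note that $\theta(1-\tau)-\theta^2=\theta^2$.
\end{proof}

\begin{proof}[Proof of part $(c)$]
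We claim that
\begin{equation}\label{seq}
\lambda_n(b_n)\to\lambda(b)\quad\text{whenever }b_n\le2\text{ and }b_n\to b\in(1,2].
\end{equation}
For the upper bound, use Corollary \ref{marg} and smooth test functions $f(x_1)$ with $f'$ compactly supported. For $b=2$, the lower bound is Lemma \ref{window} with $\zeta=0$. So let $b<2$, and fix $\lambda'<\lambda(b)$.

For $\psi\in C_c^\infty(0,\infty)$ with primitive $f$, integration by parts and the definition of $\lambda(b)$ give
\[
\int(\psi'^2+2r\psi^2)\,dG_b=\int(f''-(2rx+s)f')^2\,dG_b\ge\lambda(b)\int\psi^2\,dG_b .
\]
So no nontrivial solution of
\[
-\psi''+(2rx+s)\psi'+2r\psi=\lambda'\psi
\]
has two zeros in $[0,\infty)$. On any interval $[0,2L]$ there is therefore a strictly positive solution $\psi$: add suitable solutions vanishing at the two endpoints.

As before, we must bound $Q(u)$ for $u$ vanishing on $F_1$ and supported in the support of $\chi_n$. There $M=o(n^{1/3})$, so removing the first coordinate changes $W$ by $o(n)$. Thus $\dv B\to2r$ and $M^3/W\to0$ in \eqref{pot}. Recall that $1+2r(x-b)=2rx+s$. On $\{x_1\le2L\}$, the choice $\theta=\psi'/\psi$ gives
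\[
\Pi(B-\theta T)=-\theta'-\theta^2+(2rx_1+s)\theta+2r+o(1)=\lambda'+o(1).
\]
On $\{x_1\ge L\}$, the choice $\theta=1$ gives $\Pi=(2r+o(1))(1+x_1-\beta)-o(1)$, which exceeds $\lambda'$ if $L$ is large. Joining the two regions by \eqref{ims} costs $C/L^2$. Letting $L\to\infty$ and $\lambda'\to\lambda(b)$ proves \eqref{seq}.

It remains to treat small $d:=b-1$. The function $x_1$ gives $\lambda_n(b)\le1/d$. Take a smooth $g$ with $g(0)=0$, $0<g\le1$ on $(0,\infty)$, and $g=1$ on $[1/2,\infty)$. Put
\[
\tilde\beta:=\av{xg}/\av g,\qquad Y_j:=g(x_j)(x_j-\tilde\beta),\qquad\tilde W:=\sum g(x_j)(x_j-\tilde\beta)^2 .
\]
For regular $b$ we have $0<\tilde W\le nd$, and $Y/\tilde W$ is admissible. At most $4nd$ coordinates lie below $1/2$. So for $d\le1/8$, differentiation gives
\[
\dv Y\ge n-Cnd-C,\qquad\partial_Y\tilde W\le C\tilde W,\qquad|Y|^2\le\tilde W,
\]
with $C$ universal. Hence $\Pi(Y/\tilde W)\ge(n-Cnd-C)/\tilde W$, and
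\begin{equation}\label{small}
1-Cd-C/n\le d\,\lambda_n(b)\le1.
\end{equation}
By \eqref{seq}, $\lambda$ is continuous on $(1,2]$, and the convergence is uniform on compact subsets. By \eqref{small}, $(b-1)\lambda(b)\to1$ as $b\to1$, and $\lambda_n(b_n)/\lambda(b_n)\to1$ whenever $b_n\to1$. This proves $(c)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec2}
Here $Z_1\sim Exp(1)$. We write
\[
\ell:=q\sqrt n,\qquad m:=\ell/\sqrt2,\qquad\kappa:=-q^2/2-2+1/(2q^2).
\]

\begin{proof}[Proof of parts $(a)$ and $(b)$]
Let $v(z):=(n-z,nb-z^2)$, and let $A_z$ be the section of a set $A$ at $x_1=z$. Then
\begin{equation}\label{slice}
p_n(v_0;A\cap K_1)=\int_0^\infty e^{-z}p_{n-1}(v(z);A_z\cap\{M\le z\})\,dz.
\end{equation}
Apply Lemma \ref{tilt}$(b)$, with $\theta=0$ if $z\ge\ell$ and $\theta=3/(4\max(z,\ell/2))$ if $z<\ell$. In the second case $\theta(\ell^2-z^2)\ge\frac32(\ell-z)$ and $\theta^2n\le C$. So
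\begin{equation}\label{dom}
e^{-z}p_{n-1}(v(z);M\le z)\le Cn^{-1}e^{-\ell-|z-\ell|/2}.
\end{equation}
A union bound shows that a restriction $M\le L$ changes $p_{n-1}$ by at most $Ce^{-L}$. Put $z=\ell+t$. By symmetry, \eqref{llt} and dominated convergence,
\begin{equation}\label{norm}
p_n(v_0)\sim e^{-\ell}\int e^{-t}\varphi(-q,-2qt)\,dt=\frac{e^{\kappa-\ell}}{2\sqrt{2\pi}\,q}.
\end{equation}

Now take $A=\{|f-\ee f(Z+\ell e_1)|>t\}$ in \eqref{slice}. We may assume $t\le C\sqrt n$. Fix $\ep\le1/2$. For $|z-\ell|>\ep t$ use \eqref{dom}. For the other $z$, the section $A_z$ lies in the set where $f(\ell,\cdot)$ differs from its mean under the product measure by more than $t/2-1$, and we use Proposition \ref{transfer}. With \eqref{norm}, this gives
\[
\pp(X\in A\mid X\in K_1)\le Ce^{-\ep t/2}+Ce^{\ep t}(e^{-t/C}+e^{-n/C}),
\]
where $C$ does not depend on $\ep$. A small $\ep$ proves $(b)$. For $(a)$, apply Kantorovich duality on each $K_i$ and mix the $n$ couplings.
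\end{proof}

The next lemma shows that there is no comparable bottleneck inside $K_1$.

\begin{lmm}\label{cell}
Let $b_n$ be bounded and $\zeta_n\to\infty$, and put $\ell:=\sqrt{(b_n-2)n}$. If $\bar f_1$ is the mean of $f$ over $K_1$, then uniformly in $f$,
\[
\int_{K_1}(f-\bar f_1)^2d\mu\le e^{o(\ell)}\int_{K_1}|\nabla f|^2d\mu .
\]
\end{lmm}
\begin{proof}
We may assume that $b_n\to b\ge2$ through regular values. Note that $\ell/n^{1/3}\to\infty$. Fix $0<\ep<1/b$ and a large constant $A$. Let
\[
\eta(x):=\ep(1+x^3/\ell^3)^{-1/2},\qquad\Lambda:=8A^3+4 .
\]
Choose $\Phi$ smooth and concave with $\Phi'\ge\eta$, $\Phi'=\Lambda$ on $[0,2An^{1/3}]$, and $\Phi'=\eta$ beyond $3An^{1/3}$. Its oscillation is at most $3\ep\ell+o(\ell)$. Removing the weight $e^\Phi$ changes the gap by at most the exponential of this oscillation. Since $\ep$ is arbitrary, it suffices to show that $\nu$ has gap at least $1/(C\sqrt n)$.

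Take the functions $u_i$ of Proposition \ref{bochner}. Split them all, using the same partition, into pieces supported in $\{x_1\le2An^{1/3}\}$ and $\{x_1\ge An^{1/3}\}$. The cost in \eqref{ims} is $O(n^{-2/3})$, which is negligible. The relation $\sum x_iu_i=0$ is preserved.

In the first region, apply Proposition \ref{loc}. At typical points use $V=B+T$, with $\mathcal J=\{2,\dots,n\}$. There $x_1=M\to\infty$ and $W\ge n$, by Lemma \ref{typ}. So $k=1+\beta-x_1<0$. It follows that $V_j\le0<V_1=1$ when $x_j=x_1$, and $V$ is admissible. Also $W\dv B=x_1^2-\ell^2+O(M)<0$. By \eqref{pot}, $\Pi(V)\ge\Lambda-2-8A^3-o(1)$. Thus $Q(u)\ge\int u^2d\nu$ for every $u$ supported in the first region.

In the second region take $\mathcal J=\{1,\dots,n\}$ and $U:=(e_1-P)/(x_1-\beta)$. The constants below do not depend on $A$. Since $x_1^2\le nb_n$, each of $-\dv U$, $U_1$ and $|U|$ equals $1/x_1+O(x_1^{-2})$. The field $U$ is admissible for $u_1$, and $\Pi(U)\ge-C/x_1$. For $u_j$ with $j\ge2$, let $\theta:=\eta(x_1)/4$ and
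\[
V:=\bigl(1+(x_j-\beta)\theta\bigr)U-\theta\,(e_j-P).
\]
The coefficient of $U$ is positive, so $V$ is admissible and $V_1\ge0$. Note that $\theta'=O(1/x_1)$. Up to errors $O(1/x_1)$,
\[
\dv V=\theta(1-x_j/x_1),\qquad V_1=\theta x_j/x_1,\qquad|V|^2\le2\theta^2 .
\]
Since $x_j\le x_1$ and $\Phi'\ge\eta$, we get $\Pi(V)\ge\eta^2/8-C/x_1$.

In this region $\eta^2\ge\ep^2A^3n/(2x_1^3)$. By Cauchy--Schwarz, the relation $\sum x_iu_i=0$ gives $\sum_iu_i^2\le nb_nx_1^{-2}\sum_{j\ge2}u_j^2$. So if $A$ is large enough, the pieces in the second region satisfy
\[
\sum_iQ(u_i)\ge\int\Bigl(\frac{\ep^2A^3}{16b_n}-C\Bigr)\frac1{x_1}\sum_iu_i^2\,d\nu\ge\frac1{\sqrt{nb_n}}\sum_i\int u_i^2\,d\nu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of part $(c)$]
We first compute the mass near the common boundary of $K_1$ and $K_2$. Write $x_1=z+w/\sqrt2$ and $x_2=z-w/\sqrt2$. The density of $w$ under $\mu$, restricted to the event $\{x_2=\max_{j\ge2}x_j\}$, is
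\[
\rho(w)=\frac{\sqrt2}{p_n(v_0)}\int_{|w|/\sqrt2}^\infty e^{-2z}p_{n-2}\bigl((n-2z,\,nb-2z^2-w^2);M\le x_2\bigr)\,dz .
\]
Fix $A>0$ and let $|w|\le A\sqrt m$. Put $z=z_w+t$, where
\[
z_w:=(m^2-w^2/2)^{1/2}=m-w^2/(4m)+o(1).
\]
Apply Lemma \ref{tilt}$(b)$, with $\theta=0$ for $t\ge0$ and $\theta=3/(4\max(x_2,m/2))$ for $t<0$. In the second case $\theta(z_w+z)\ge5/4$. So the integrand is at most $Cn^{-1}e^{-2z_w-|t|/2}$. Moreover,
\[
\sqrt2\int e^{-2t}\varphi(-\sqrt2q,-2\sqrt2qt)\,dt=\frac{e^{2\kappa}}{2\sqrt{2\pi}\,q}.
\]
By \eqref{llt}, \eqref{norm} and dominated convergence, uniformly for $|w|\le A\sqrt m$,
\begin{equation}\label{saddle}
\rho(w)\sim\sigma e^{w^2/2m},\qquad\sigma:=n^{-1}e^{\kappa-(\sqrt2-1)\ell}.
\end{equation}
At $w=0$, this remains true if we count only points with
\begin{equation}\label{core}
|z-m|\le\log n,\qquad\max_{j\ge3}x_j\le n^{1/4}.
\end{equation}
The assertion of $(c)$ is that $\lambda_n(b)\sim n^2\sigma/\sqrt{2\pi m}$.

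\emph{Upper bound.} Let $F$ rise from $0$ to $1$ on $[-A\sqrt m,A\sqrt m]$, with $F'$ proportional to $e^{-w^2/2m}$ there and zero elsewhere. Take $f:=F((x_1-\max_{j\ge2}x_j)/\sqrt2)$. By \eqref{saddle}, $f=1_{K_1}$ outside a set of measure $o(1/n)$, so $\var f\sim1/n$. Also
\[
\ee|\nabla f|^2=(n-1)\int F'^2\rho\,dw\sim n\sigma\Big/\int_{-A\sqrt m}^{A\sqrt m}e^{-w^2/2m}dw .
\]
Let $n\to\infty$ and then $A\to\infty$.

\emph{Lower bound.} Write $(x_3,\dots,x_n)=(n-2z)y$, with $y$ in the standard simplex. The remaining constraint is
\[
2z^2+w^2+|y|^2(n-2z)^2=nb.
\]
Let $z=z(y,w)$ be its larger root. Lebesgue measure on $\{\sum x_i=n\}$ is proportional to $(n-2z)^{n-3}dz\,dw\,dy$. So on this branch, $\mu$ has density
\[
h(y,w)=\text{const}\cdot\frac{(n-2z)^{n-3}}{z-|y|^2(n-2z)}
\]
in the coordinates $(y,w)$. Let $\Gamma$ be the set of $y$ for which the point with $w=0$ satisfies \eqref{core}. Then $\int_\Gamma h(y,0)\,dy\sim\sigma$, and $|y|^2=O(1/n)$ on $\Gamma$.

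Fix a small $\delta>0$, and consider the tube $\mathcal T_{12}:=\{y\in\Gamma,\ |w|\le\delta m\}$. In this tube $x_1$ and $x_2$ are the two largest coordinates, so the analogous tubes $\mathcal T_{ij}$ are disjoint. Differentiating the constraint gives, for large $n$,
\[
\partial_wz=-(1+O(\delta))\frac w{2m},\qquad\partial_w\log h=(1+O(\delta))\frac wm,\qquad|\partial_wx|=1+O(\delta).
\]
Hence $h(y,w)\ge h(y,0)\exp((1-C\delta)w^2/2m)$. By Cauchy--Schwarz along a curve of constant $y$, any smooth $f$ satisfies
\[
h(y,0)\,(f(y,w)-f(y,-w))^2\le(1+C\delta)\sqrt{2\pi m}\int_{-\delta m}^{\delta m}|\nabla f|^2h(y,w')\,dw'.
\]

Let $\bar f_i$ be the mean of $f$ over $K_i$, and let $\mathcal V_i:=\int_{K_i}(f-\bar f_i)^2d\mu$. We have
\begin{align*}
(\bar f_1-\bar f_2)^2&\le(1+\delta)(f(y,w)-f(y,-w))^2\\
&\quad+C\delta^{-1}\bigl((f(y,w)-\bar f_1)^2+(f(y,-w)-\bar f_2)^2\bigr).
\end{align*}
Multiply by $h(y,0)$, and integrate over $y\in\Gamma$ and $w\in[\delta m-1,\delta m]$. For these $w$, the two points lie in $K_1$ and $K_2$ respectively, and $h(y,0)\le e^{-\delta^2m/4}h(y,\pm w)$. Therefore
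\[
\sigma(\bar f_1-\bar f_2)^2\le(1+C\delta)\sqrt{2\pi m}\int_{\mathcal T_{12}}|\nabla f|^2d\mu+C\delta^{-1}e^{-\delta^2m/4}(\mathcal V_1+\mathcal V_2).
\]
Sum over all pairs, and use the identity
\[
\var f=\sum_i\mathcal V_i+n^{-2}\sum_{i<j}(\bar f_i-\bar f_j)^2.
\]
By Lemma \ref{cell}, $\sum\mathcal V_i\le e^{o(\ell)}\ee|\nabla f|^2$, so all terms containing the $\mathcal V_i$ are negligible. This leaves
\[
\var f\le(1+C\delta+o(1))\frac{\sqrt{2\pi m}}{n^2\sigma}\,\ee|\nabla f|^2 ,
\]
and $\delta$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{thm3}}
\begin{proof}[Proof of parts $(a)$ and $(b)$]
After passing to subsequences, all the lower bounds follow from Theorem \ref{thm1}$(c)$, \eqref{seq}, \eqref{small} and Lemma \ref{window}. If $b_n\to2$, Corollary \ref{marg} gives $\limsup\lambda_n(b_n)\le1/4$. If $b_n\to\infty$, then $\lambda_n(b_n)\le1/(b_n-1)\to0$. So it remains to show that for bounded $b_n$ with $\zeta_n\to\zeta\in(0,\infty]$,
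\begin{equation}\label{up}
\limsup\lambda_n(b_n)\le c_0^2/4,\qquad c_0:=\bigl(1-(\zeta/3)^{3/2}\bigr)_+ .
\end{equation}
We do this by finding a long interval on which the density $p$ of $X_1$ decays at rate at most about $c_0$.

Let $\xi:=\frac23\min(\zeta,3)$ and $z_0:=n^{1/3}\sqrt{\zeta_n-\xi}$, so that $z_0\to\infty$ and $z_0=O(\sqrt n)$. Fix $L$, and let $z\in[z_0,z_0+L]$. Given $X_1=z$, the other coordinates, multiplied by $(n-1)/(n-z)$, are uniform on the set $K$ with parameters $n-1$ and
\[
b'(z)=\frac{(n-1)(nb_n-z^2)}{(n-z)^2}=2+\xi n^{-1/3}+O(n^{-1/2}).
\]
Since $\xi\le2$, Lemma \ref{window} bounds the gap of this set from below. So its coordinates have uniformly exponential tails, and by Corollary \ref{marg} their third moment tends to $6$.

Take $\mathcal J=\{2,\dots,n\}$. We have just shown that $\ee(W\mid X_1=z)=(2+o(1))n$. By \eqref{calc}, $\dv B\le-(b'-2)S_1/W$. Jensen's inequality and \eqref{divT} now give, for any fixed $c>c_0$ and large $n$,
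\[
-\ee(\dv T\mid X_1=z)\le1+o(1)-\bigl(\tfrac\xi2+o(1)\bigr)\sqrt{\zeta_n-\xi}\le c .
\]

The field $T$ is smooth except over the finitely many $z$ for which $(n-1)/b'(z)$ is an integer. Let $\phi\ge0$ be smooth and supported in $(z_0,z_0+L)$, away from these points. The divergence theorem gives $\ee\dv(\phi(x_1)T)=0$, and so
\begin{equation}\label{mono}
\int\phi'p\,dz\le c\int\phi\,p\,dz .
\end{equation}
The density $p$ is continuous and positive on $[z_0,z_0+L]$. Hence $e^{cz}p(z)$ is nondecreasing on the whole interval, and \eqref{mono} holds for every smooth $\phi\ge0$ on it that vanishes at the endpoints.

Given $\eta>0$, let $F(t):=e^{ct/2}\sin\eta t$, and take $L$ to be the first positive zero of $F'$. Let $f(z):=F(z-z_0)$ on the interval, extended continuously by constants. On the interval $f''-cf'=-(c^2/4+\eta^2)f$. So \eqref{mono}, with $\phi=ff'$, gives
\[
\ee f'(X_1)^2\le(c^2/4+\eta^2)\,\ee f(X_1)^2 .
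\]
Finally $\pp(X_1>z_0)\le1/z_0\to0$, so $\var f(X_1)\sim\ee f(X_1)^2$. Letting $\eta\to0$ and $c\to c_0$ proves \eqref{up}.
\end{proof}

\begin{proof}[Proof of part $(c)$]
Follow Section \ref{sec2} with $q=\sqrt{b_n-2}$. Lemma \ref{cell} was proved in this generality, and the geometry of the tubes uses only that $b_n$ is bounded and $m/n^{1/4}\to\infty$. Only the density estimates change.

In the upper bounds, Lemma \ref{tilt}$(b)$ is used with $\theta\le C/\ell$. This now contributes a factor $\exp(Cn/\ell^2)=e^{o(\ell)}$. For lower bounds, restrict the integrals to $|t|\le1$ and apply \eqref{llt}; the arguments of $\varphi$ stay bounded. Powers of $n$ are also $e^{o(\ell)}$. Thus $p_n(v_0)=e^{-\ell+o(\ell)}$, and both $\sup_{|w|\le\sqrt m}\rho(w)$ and $\int_\Gamma h(y,0)\,dy$ equal $\exp(-(\sqrt2-1)\ell+o(\ell))$.

Use the first of these quantities in the upper bound for the gap, with $A=1$. Use the second in place of $\sigma$ in the lower bound. This gives $\lambda_n(b_n)=\exp(-(\sqrt2-1)\ell+o(\ell))$.
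\end{proof}

\end{document}
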